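\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\U{\mathbb U}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cL{\mathcal L}\def\cR{\mathcal R}\def\cU{\mathcal U}
\def\fh{\mathfrak h}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\hgt}{ht}

\title[Rational matrices of given rank]
{Asymptotic formulas for the number of rational matrices of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n\ge m>r\ge1$ we find an asymptotic formula for the number of
$m\times n$ matrices of rank $r$ whose entries are rational numbers of height
at most $H$. Except for square matrices of rank one, where logarithms appear,
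it reads $cH^{2nr}+O(H^{2nr-1+o(1)})$, and the exponent in the error term is
best possible. We also prove the optimal uniform bound $H^{2n^2-2n+o(1)}$ for
matrices of given determinant, and analogues of both results for Egyptian
fractions. This sharpens upper bounds of Afifurrahman, Kuperberg, Ostafe and
Shparlinski.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up}
For a large real $H$, consider the Farey and the Egyptian fractions
\begin{align*}
\cF(H)&=\{a/b:\ a,b\in\Z,\ |a|\le H,\ 1\le b\le H,\ \gcd(a,b)=1\},\\
\cE(H)&=\{1/b:\ b\in\Z,\ 1\le |b|\le H\}.
\end{align*}
Let $\cL_{m,n,r}(\Q;H)$ be the set of $m\times n$ matrices of rank $r$ with
entries in $\cF(H)$, and let $\cD_n(\Q;H,\delta)$ be the set of $n\times n$
matrices of determinant $\delta$ with such entries. Replacing $\cF(H)$ by
$\cE(H)$ defines $\cL_{m,n,r}(\Z^{-1};H)$ and $\cD_n(\Z^{-1};H,\delta)$.

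These sets were introduced by Afifurrahman, Kuperberg, Ostafe and
Shparlinski~\cite{AKOS}. For $n\ge m>r$ they prove~\cite[Theorem~2.1]{AKOS}
\begin{equation}\label{eq:old}
\#\cL_{m,n,r}(\Q;H)\le
\begin{cases}
H^{2mr+nr+n-r^2-r+o(1)},&\text{if }2m\ge n+r,\\
H^{2nr+2m-2r+o(1)},&\text{if }2m<n+r,
\end{cases}
\end{equation}
while repeated rows give a lower bound of order $H^{2nr}$. For $n\ge3$ they
also prove $\#\cD_n(\Q;H,\delta)\le H^{2n^2-n+o(1)}$. We show that $2nr$ is the
true exponent in the rank problem, and we replace~\eqref{eq:old} by an
asymptotic formula for every triple $(m,n,r)$.

\subsection{Motivation and approach}
The model for our results is the work of Katznelson~\cite{Kat1,Kat2}, who
counts integer matrices of given rank by summing over rational subspaces,
using ideas of Schmidt~\cite{Sch}. The points of a subspace with coordinates
in $\cF(H)$ do not come from a single lattice. The bound~\eqref{eq:old} is
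obtained instead by the method of Blomer and Li~\cite{BlLi}, refined
in~\cite{MOS}, which fixes $r$ columns and applies a worst-case estimate to
each of the others.

There are also results for entries in an arbitrary set of $q$ real numbers.
Shkredov and Shparlinski~\cite{ShSh} show that $O(q^{n^2-2+2/n})$ such matrices
have a given determinant when $n\ge4$. For $n=3$ their exponent is $15/2$, and
it is below $59/8$ when $\delta\ne0$. For $\cF(H)$, only the last of these
bounds improves on~\cite{AKOS}.

We return to the sum over subspaces and prove that subspaces with many points
are rare. Such a subspace has either many points with a common denominator
vector, or many denominator vectors. In the first case the geometry of numbers
supplies a basis with small numerators. In the second case the denominators of
different coordinates have large common factors, by a divisibility argument
that goes back to Karatsuba~\cite{Kar} and is used for single equations
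in~\cite{AKOS,Shp}. Proposition~\ref{prop:rich} collects both savings at once,
and this gives the correct exponent.

The main terms come from matrices in which all linear dependences are due to
zero or proportional rows (or columns). The other matrices are hardest to
control when $m=n=r+1$. Here the cofactor matrix has rank one, which forces one
of the two kernels to have unusually small height. We show that this is rare
in Lemma~\ref{lem:height}, a multilinear relative of the sieve of
Ekedahl~\cite{Eke}.

\subsection{Notation}
Implied constants depend only on the dimensions and, where it occurs, on
$\varepsilon$. We write $U\lesssim V$ for $U\le VH^{o(1)}$ as $H\to\infty$, and
$y\sim Y$ if $Y$ is the power of two with $Y\le y<2Y$. All quantities that we
localise in this way lie between $1$ and $H^{O(1)}$, so fixing $Y$ costs only
a factor $H^{o(1)}$. The letter $p$ is reserved for primes.

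To treat both kinds of entries together, we put
\[
(X,N)=(\cF(H),H)\quad\text{or}\quad (X,N)=(\cE(H),1),\qquad q=NH,
\]
so that $\#X\asymp q$. A point $x\in X^m$ is written as $x=a/b$, meaning that
$x_i=a_i/b_i$ in lowest terms, with $|a_i|\le N$ and $1\le b_i\le H$. We call
the vectors $a$ and $b$ its \emph{numerator} and \emph{denominator}, and set
\[
L(x)=\lcm(b_1,\ldots,b_m),\qquad D(x)=b_1\cdots b_m/L(x).
\]
For a subspace $V\subseteq\Q^m$, we let $k(V)$ be the number of nonzero points
of $V\cap X^m$. Clearly $k(V)\ll q^{\dim V}$. Finally, $|y|$ is the maximum norm
of a vector $y$, and $\hgt(y)$ is the norm of a primitive integer vector
proportional to $y\in\Q^m\setminus\{0\}$.

\section{Main results}

\subsection{Results for $\Q$}
We first describe the leading constant. Let $\cU_j$ be the set of primitive
vectors in $\Z^j$ with no zero coordinate, taken up to sign. For $u\in\cU_j$ put
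$L=\lcm(u_1,\ldots,u_j)$ and
\begin{equation}\label{eq:gammaQ}
\gamma(u)=\frac2L\prod_{p\nmid L}\Bigl(1-\frac1{p^2}\Bigr)
\sum_{d\mid L}\frac{\varphi(d)\varphi(L/d)}{\alpha_d\beta_d},
\end{equation}
where $\alpha_d=\max_i|u_i|/\gcd(u_i,d)$ and $\beta_d=\max_i d/\gcd(u_i,d)$. We
shall see that
\[
Z_{j,n}=\sum_{u\in\cU_j}\gamma(u)^n
\]
converges for $j<n$. Define
\begin{equation}\label{eq:const}
c_{m,n,r}(\Q)=\omega\sum_{\{J_1,\ldots,J_r\}}Z_{\#J_1,n}\cdots Z_{\#J_r,n},
\end{equation}
where the sum is over unordered collections of $r$ disjoint nonempty subsets of
$\{1,\ldots,m\}$, and where $\omega=1$ if $m<n$ and $\omega=2$ if $m=n$.

\begin{theorem}\label{thm:rankQ}
Let $n\ge m>r\ge1$. If $(m,r)\ne(n,1)$, then
\[
\#\cL_{m,n,r}(\Q;H)=c_{m,n,r}(\Q)H^{2nr}+O\bigl(H^{2nr-1+o(1)}\bigr).
\]
In the remaining case there are $\vartheta_n>0$ and a polynomial $P_n$, of
degree $5$ for $n=2$ and of degree $2$ for $n\ge3$, such that
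\[
\#\cL_{n,n,1}(\Q;H)=H^{2n}P_n(\log H)+O(H^{2n-\vartheta_n}).
\]
\end{theorem}

In particular, for $n\ge3$ the number of singular matrices is asymptotic to
$c_{n,n,n-1}(\Q)H^{2n^2-2n}$. No other value of the determinant is
substantially more frequent.

\begin{theorem}\label{thm:detQ}
For $n\ge2$, uniformly in $\delta\in\Q$,
\[
\#\cD_n(\Q;H,\delta)\le H^{2n^2-2n+o(1)}.
\]
\end{theorem}

\subsection{Results for $\Z^{-1}$}
Define $c_{m,n,r}(\Z^{-1})$ by~\eqref{eq:const} with two changes: the sets $J_i$
must cover $\{1,\ldots,m\}$, and~\eqref{eq:gammaQ} is replaced by
$\gamma(u)=2L^{-1}\min_i|u_i|$.

\begin{theorem}\label{thm:rankE}
Let $n\ge m>r\ge1$. If $(m,r)\ne(n,1)$, then
\[
\#\cL_{m,n,r}(\Z^{-1};H)=c_{m,n,r}(\Z^{-1})H^{nr}+O\bigl(H^{nr-\eta+o(1)}\bigr),
\]
where $\eta=1/2$ for $(m,n,r)=(3,3,2)$ and $\eta=1$ otherwise. Moreover,
\[
\#\cL_{n,n,1}(\Z^{-1};H)=\frac{2^{2n-1}n}{\zeta(n)}H^n\log H+O(H^n).
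\]
\end{theorem}

The exponent $nr$ is reached in~\cite[Theorem~2.4]{AKOS} for $r=1$, and for
$(m,r)=(3,2)$ with $n\ge4$. For $r=1$, inverting the entries turns the problem
into the classical one for integer matrices, and we include it only for
completeness.

The next bound is suggested in~\cite[Section~2.3]{AKOS}. For $n\ge4$ the
uniform exponent proved there is $n^2-n/2$.

\begin{theorem}\label{thm:detE}
For $n\ge2$, uniformly in $\delta\in\Q$,
\[
\#\cD_n(\Z^{-1};H,\delta)\le H^{n^2-n+o(1)}.
\]
\end{theorem}

\subsection{On the tightness of the bounds}
Our counting functions are constant between consecutive integers, while the
main terms change there by a proportion of order $1/H$. So the exponent $2nr-1$
in Theorem~\ref{thm:rankQ} cannot be lowered, and $\eta=1$ in
Theorem~\ref{thm:rankE} cannot be raised. Theorems~\ref{thm:detQ}
and~\ref{thm:detE} are attained at $\delta=0$, up to the factor $H^{o(1)}$.

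\section{Preliminary results}

\subsection{Divisors, linear equations and short vectors}
For an integer $1\le|Q|\le H^{O(1)}$, there are $H^{o(1)}$ divisors of $Q$, and
$H^{o(1)}$ positive integers of size $H^{O(1)}$ composed of primes dividing $Q$;
see~\cite[Lemmas~3.1 and~3.2]{AKOS}. We use these facts freely. The first one
gives
\begin{equation}\label{eq:lcm}
\sum_{1\le b_1,\ldots,b_m\le H}\frac1{\lcm(b_1,\ldots,b_m)}
\le\sum_{L\le H^m}\frac{\tau(L)^m}{L}\lesssim1.
\end{equation}
Consequently,
\begin{equation}\label{eq:largeD}
\#\{b:\ x=a/b\in X^m,\ D(x)\ge D\}\lesssim H^m/D.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $Q_0,\ldots,Q_t$ be integers of size $H^{O(1)}$ with $Q_1\cdots Q_t\ne0$.
Consider the solutions $x\in X^t$ of $Q_1x_1+\cdots+Q_tx_t=Q_0$.
\begin{itemize}
\item[(i)] Their number is $\lesssim q^{t/2}$. For $t\ge3$ it is also
$\lesssim q^{t-1}/H$.
\item[(ii)] Those with $D(x)\le D$ have $\lesssim D$ distinct denominators.
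\end{itemize}
\end{lemma}

\begin{proof}
The first bound in (i) is~\cite[Theorem~1.1]{Shp} for $\cF(H)$
and~\cite[Lemma~3.5]{AKOS} for $\cE(H)$. It implies the second unless $t=3$ and
$X=\cE(H)$, and that case is~\cite[Lemma~3.7]{AKOS}. For (ii), a prime that
divides $b_i$ and no other $b_j$ must divide $Q_i$. So every prime factor of
$b_1\cdots b_t$ divides $Q_1\cdots Q_tD(x)$, and each value of $D(x)$ allows
$H^{o(1)}$ denominators.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that a set of at least $K$ vectors in $\Z^m\cap[-2N,2N]^m$ spans a space
of dimension $s\ge1$. Then this space has a basis of integer vectors with
\[
|a^{(1)}|\cdots|a^{(s)}|\ll N^s/K.
\]
There are $\lesssim(N^s/K)^m$ tuples of nonzero vectors in $\Z^m$ satisfying
this inequality.
\end{lemma}

\begin{proof}
The lattice of integer points in the space has successive minima
$\lambda_1,\ldots,\lambda_s\le2N$. Hence it has
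$O(N^s/(\lambda_1\cdots\lambda_s))$ points in the cube, which proves the first
claim. The second follows by fixing the norms dyadically.
\end{proof}

\subsection{Heights of values of multilinear maps}
Let $G$ be a nonzero tuple of $O(1)$ integer polynomials, each of which is a
linear form in every one of the pairs $(a_1,b_1),\ldots,(a_\nu,b_\nu)$, where
$\nu=O(1)$. Let $\fh(G)$ be the largest absolute value of a term of $G$ at
$a_j=N$, $b_j=H$, divided by the greatest common divisor of all coefficients of
$G$. For $\nu=0$ this is just $\hgt(G)$.

\begin{lemma}\label{lem:height}
Suppose that the coefficients of $G$ are of size $H^{O(1)}$ and that its
components have no common nonconstant factor. For $T>0$, the number of
$a/b\in X^\nu$ with $G(a,b)\ne0$ and $\hgt(G(a,b))\le\fh(G)/T$ is
$\lesssim q^\nu/\min(q,T)$.
\end{lemma}

\begin{proof}
We substitute the pairs one at a time, and write $G^{(j)}$ for the tuple
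obtained after $j$ substitutions. Then $G^{(j-1)}=a_jA+b_jB$, where $A$ and $B$
are tuples of polynomials in the later pairs. We identify $A$ and $B$ with their
coefficient vectors.

As polynomials in the first $j-1$ pairs, the $2\times2$ minors of the matrix
$(A,B)$ are not all zero. Indeed, otherwise the components of $G$ would share a
linear factor in $(a_j,b_j)$ over the field of rational functions in those
pairs, and so by Gauss's lemma they would share a nonconstant factor. After
discarding $O(q^{\nu-1})$ points, we may therefore assume that $A$ and $B$ are
linearly independent at every step.

Put $\rho_j=\fh(G^{(j-1)})/\fh(G^{(j)})$. We claim that, once the first $j-1$
pairs are fixed, for any $T_j\ge1$,
\begin{equation}\label{eq:step}
\#\{a_j/b_j\in X:\ \rho_j\ge T_j\}\lesssim q/\min(q,T_j).
\end{equation}
We may assume that the entries of $A$ and $B$ are jointly coprime. Let
$\|\cdot\|$ be the maximum norm in which each coefficient is weighted by the
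value of its monomial at $(N,H)$. Then
\[
\fh(G^{(j-1)})=M:=\max(N\|A\|,H\|B\|),\qquad \fh(G^{(j)})=\|a_jA+b_jB\|/g,
\]
where $g$ is the greatest common divisor of the entries of $a_jA+b_jB$. Since
$\gcd(a_j,b_j)=1$, the integer $g$ divides every $2\times2$ minor of $(A,B)$. So
it takes $H^{o(1)}$ values.

Fix $g$. The lattice of $(a,b)\in\Z^2$ with $aA+bB\equiv0\pmod g$ has index at
least $g$, because $A$ and $B$ generate a group of exponent $g$ modulo $g$. If
$\rho_j\ge T_j$, then $(a_j,b_j)$ also lies in the symmetric convex region
\[
|a|\le N,\qquad |b|\le H,\qquad \|aA+bB\|\le gM/T_j,
\]
whose area is $O(qg/T_j)$. If the region contains two independent points of the
lattice, then it contains $O(q/T_j)$ lattice points in all. Otherwise it
contains at most two lattice points with coprime coordinates. This
proves~\eqref{eq:step}.

The points to be counted satisfy $\rho_1\cdots\rho_\nu\ge T$. Fix $T_j$ with
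$\max(1,\rho_j)\sim T_j$ and apply~\eqref{eq:step} successively, using the
trivial bound when $T_j=1$. Since $\prod_j\min(q,T_j)\gg\min(q,T)$, the lemma
follows.
\end{proof}

\begin{cor}\label{cor:normal}
Let $n\ge3$ and $T>0$. For linearly independent $x_1,\ldots,x_{n-1}\in X^n$, let
$u$ be a primitive integer vector orthogonal to them.
\begin{itemize}
\item[(i)] The number of such tuples with $|u|\le N^{n-1}H^{(n-1)^2}/T$ is
$\lesssim q^{n(n-1)}/\min(q,T)$.
\item[(ii)] If $x_1$ is fixed and has no zero coordinate, the number of such
tuples with $|u|\le\hgt(x_1)N^{n-2}H^{(n-1)(n-2)}/T$ is
$\lesssim q^{n(n-2)}/\min(q,T)$.
\end{itemize}
\end{cor}

\begin{proof}
Form the $n\times(n-1)$ matrix $(a_{ij}/b_{ij})$ with columns $x_j$. In case
(ii), replace the first column by a primitive integer vector proportional to
it, and regard only the other entries as variables. Let $G_i$ be the minor
omitting row $i$, multiplied by the product of all the variables $b$. Then
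$|u|=\hgt(G(a,b))$, and $\fh(G)/T$ is the stated threshold.

The variables of row $i$ enter $G_i$ only through the factor $\prod_jb_{ij}$. A
common irreducible factor of $G_1,\ldots,G_n$ would therefore be one of the
variables $b_{ij}$. But for $l\ne i$ the polynomial $G_l$ has a term containing
$a_{ij}$, so it is not divisible by $b_{ij}$. Hence Lemma~\ref{lem:height}
applies.
\end{proof}

\subsection{A Tauberian theorem}
For square matrices of rank one we need the following special case of a theorem
of de la Bret\`eche~\cite[Th\'eor\`eme~1]{dlB}; see also~\cite[Lemma~4.1]{dlBKS}.

\begin{lemma}\label{lem:taub}
Let $f\ge0$ be a function on $\N^\mu$ and let $\alpha>\alpha'>0$. Suppose that,
when all $\Re s_j>\alpha$, the series
$\sum_d f(d)d_1^{-s_1}\cdots d_\mu^{-s_\mu}$ converges to
$F(s)\prod_{i=1}^R\zeta(\ell_i(s))$. Here the $\ell_i$ are linear forms with
nonnegative coefficients and $\ell_i(\alpha,\ldots,\alpha)=1$, and $F$ is
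holomorphic and bounded where all $\Re s_j>\alpha'$. Then
\[
\sum_{d_1,\ldots,d_\mu\le H}f(d)=H^{\mu\alpha}\bigl(P(\log H)+O(H^{-\vartheta})\bigr)
\]
for some $\vartheta>0$ and a polynomial $P$ of degree at most
$R-\operatorname{rank}\{\ell_1,\ldots,\ell_R\}$.
\end{lemma}

\section{Subspaces with many points}

Let $V\subseteq\Q^m$ be a subspace and let $\xi_1,\ldots,\xi_m$ be the coordinate
functions on $V$. They satisfy the same linear relations as the rows of any
matrix with column space $V$. We call $V$ \emph{connected} if the $\xi_i$ cannot
be divided into two nonempty families whose ranks add up to $\dim V$.

We call $V$ \emph{spread} if $k(V)\ge1$ and $k(U)\le k(V)(\log H)^{-m-2}$ for
every proper subspace $U$ of $V$. Every line with $k(V)\ge1$ is spread. Passing
to a proper subspace at most $m$ times, we see that any $V$ with $k(V)\ge1$
contains a spread subspace $U$ with $k(U)\gtrsim k(V)$.

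\begin{prop}\label{prop:rich}
Let $1\le r\le m$ and $k\ge1$. The number of spread subspaces
$V\subseteq\Q^m$ of dimension $r$ with $k(V)\ge k$ is $\lesssim(q^r/k)^m$. If
$r\ge2$, the number of connected ones is $\lesssim(q^r/k)^m/\min(H,k)$.
\end{prop}

\begin{proof}
\emph{Step 1: parameters attached to $V$.}
Choose a basis of $V$ in $X^m$ and clear its denominators. Let $Q$ be the product
of the nonzero $r\times r$ minors of the resulting integer matrix, so that
$|Q|\le H^{O(1)}$. For each denominator $b$ of a nonzero point of $V\cap X^m$,
write $b_i=e_id_i$, where $e_i$ is composed of primes dividing $Q$ and
$\gcd(d_i,Q)=1$.

Classify these denominators by the dyadic sizes $W_i$ of the $d_i$, the dyadic
size $K$ of the number of nonzero points of $V\cap X^m$ with denominator $b$,
and the dimension $s\ge1$ of the span of those points. There are
$O((\log H)^{m+1})$ classes. Take a class accounting for the largest number of
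points. Let $S$ be the set of these points, and let $E$ be the dyadic size of
the number of denominators in the class. Then
\begin{equation}\label{eq:EK}
k\lesssim\#S\asymp EK.
\end{equation}
As $V$ is spread and $H$ is large, no proper subspace of $V$ contains more than
half of $S$.

Choose a basis $(\xi_j)_{j\in I}$ of the dual of $V$ for which
$\prod_{j\in I}W_j$ is minimal. For $i\notin I$, let $I_i\subseteq I$ be the
support of the expansion of $\xi_i$ in this basis, and put $t_i=\#I_i$.
Exchanging $j\in I_i$ for $i$ gives another basis, so
\begin{equation}\label{eq:greedy}
W_j\le W_i\qquad(j\in I_i).
\end{equation}
By Cramer's rule, the relation between the $\xi_j$ with $j\in I_i\cup\{i\}$ can
be written with integer coefficients dividing $Q$. Hence, for every point of $S$,
\begin{equation}\label{eq:divide}
d_j\ \Big|\prod_{l\in I_i\cup\{i\},\ l\ne j}d_l\qquad(j\in I_i\cup\{i\}).
\end{equation}
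For a given $V$, the tuple $(d_j)_{j\in I}$ therefore determines $b$ up to
$H^{o(1)}$ possibilities, and $E\lesssim\prod_{j\in I}W_j$. Put $\Phi=H^r/E$.
Using~\eqref{eq:greedy} and $W_j\le H$, we obtain
\begin{equation}\label{eq:Phi}
\Phi\gtrsim1,\qquad \Phi\gtrsim(H/W_i)^{t_i}\quad(i\notin I).
\end{equation}
From now on we fix $W_1,\ldots,W_m,K,E,s,I$ and the sets $I_i$, which can be done
in $H^{o(1)}$ ways.

\medskip\noindent\emph{Step 2: counting bases.}
A \emph{frame} of $V$ consists of the following data:
\begin{itemize}
\item a denominator $b$ occurring in $S$;
\item vectors $a^{(1)},\ldots,a^{(s)}$ given by Lemma~\ref{lem:short} for the
numerators of the points of $S$ with denominator $b$;
\item $r-s$ points of $S$ which complete the coordinatewise quotients
$a^{(1)}/b,\ldots,a^{(s)}/b$ to a basis of $V$.
\end{itemize}
Thus a frame has $r$ numerator vectors and $\sigma=r-s+1$ denominator vectors.
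It determines $V$, and each $V$ has $\gg E(EK)^{r-s}=E^\sigma K^{r-s}$ frames.

We now count the frames of all $V$ together, viewing the basis as the columns of
an $m\times r$ matrix. By Lemma~\ref{lem:short}, all the numerators can be chosen
in $\lesssim(N^r/K)^m$ ways. The denominators in the rows indexed by $I$ can be
chosen in at most $H^{r\sigma}$ ways.

Let $i\notin I$. The rows indexed by $I_i$ are now known, and they are
independent, so they form a nonsingular matrix in some $t_i$ columns. Row $i$
lies in their span and is determined by its entries in these columns. Each of
these entries has a denominator $e_id_i$, where $e_i\le H/W_i$ and,
by~\eqref{eq:divide}, $d_i$ divides a known positive integer of size $H^{O(1)}$.
So row $i$ has $\lesssim(H/W_i)^{t_i}$ possible values. Its value determines all
$\sigma$ denominators in that row: either a numerator belonging to the
denominator is nonzero, or all of them vanish and the denominator is $1$.

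Dividing by the number of frames of each $V$, we find that the number of
subspaces is
\begin{equation}\label{eq:frames}
\lesssim\Bigl(\frac{N^r}{K}\Bigr)^m\frac{\Phi^\sigma}{K^{r-s}}
\prod_{i\notin I}\Bigl(\frac H{W_i}\Bigr)^{t_i}.
\end{equation}
By~\eqref{eq:Phi} and $\sigma\le r$, this is
$\lesssim(N^r\Phi/K)^m=(q^r/(EK))^m$. The first assertion now follows
from~\eqref{eq:EK}.

\medskip\noindent\emph{Step 3: connected subspaces.}
Let $r\ge2$, let $V$ be connected, and take $j_0\in I$ with $W_{j_0}$ maximal.
There is an $h\notin I$ with $j_0\in I_h$ and $t_h\ge2$. Otherwise the indices in
$\{j_0\}\cup\{i:I_i=\{j_0\}\}$ would give a family of rank $1$ whose complement
has rank $r-1$. Put
\[
t=t_h,\qquad W=W_h,\qquad R=\prod_{j\in I_h}W_j,\qquad
\Delta=\min\bigl(R,\sqrt{RW}\bigr).
\]
By~\eqref{eq:greedy} we have $W_j\le W$ for all $j\in I$.

By~\eqref{eq:divide}, the product of the $d_j$ over $j\in I_h\cup\{h\}$ is a
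squarefull number of size $O(RW)$. There are $O(\sqrt{RW})$ such numbers. Hence
$(d_j)_{j\in I_h}$ takes $\lesssim\Delta$ values, even as $V$ varies. This has
two consequences. First, $E\lesssim\Delta W^{r-t}$. Second, the factor
$H^{r\sigma}$ in Step~2 may be replaced by $(H^r\Delta/R)^\sigma$.

Insert this saving in~\eqref{eq:frames} and use~\eqref{eq:Phi} for $i\ne h$. The
number of subspaces is then $\lesssim(q^r/(EK))^m/\Gamma$, where
\[
\Gamma=\Phi^{s-1}\Bigl(\frac{KR}{\Delta}\Bigr)^{r-s}\frac{RW^tH^{r-t}}{\Delta E}
\gtrsim\Phi^{s-1}\Bigl(\frac{KR}{\Delta}\Bigr)^{r-s}W^{t-1}
\Bigl(\frac HW\Bigr)^{r-t}.
\]
Every factor on the right is $\gtrsim1$. If $t<r$, the last two give
$\Gamma\gtrsim H$. If $t=r$ and $s\ge2$, then $E\lesssim W^r$ gives
$\Gamma\gtrsim\Phi W^{r-1}\gtrsim H^r/W\ge H$. If $t=r$ and $s=1$, then
\[
\Gamma\gtrsim KRW/\Delta\ge K\Delta\gtrsim KE\gtrsim k.
\]
Thus $\Gamma\gtrsim\min(H,k)$ in all cases.
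\end{proof}

\begin{prop}\label{prop:mat}
Let $m,n\ge r\ge1$. The number of matrices in $X^{m\times n}$ of rank $r$ whose
column space $V$ satisfies $k(V)\sim k$ is $\lesssim q^{mr}k^{n-m}$. If $r\ge2$,
the number of those with $V$ connected is $\lesssim q^{mr}k^{n-m}/\min(H,k)$.
\end{prop}

\begin{proof}
Take a spread subspace $U\subseteq V$ with $k(U)\gtrsim k$, and fix its dimension
$s$. By Proposition~\ref{prop:rich} there are $\lesssim(q^s/k)^m$ choices for
$U$. Some $r-s$ columns span $V$ together with $U$, and these can be chosen in
$O(q^{m(r-s)})$ ways. Each other column then has $O(k)$ possible values. The
total is $\lesssim q^{mr}k^{n-m}/k^{r-s}$. This proves the first assertion, and
also the second when $s<r$. When $s=r$ we have $U=V$ and use the second part of
Proposition~\ref{prop:rich}.
\end{proof}

We call a matrix of rank $r$ \emph{row-split} if its nonzero rows fall into
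exactly $r$ classes of proportional vectors, and \emph{column-split} if its
transpose is row-split.

\begin{cor}\label{cor:upper}
Let $n\ge m\ge r\ge0$.
\begin{itemize}
\item[(i)] There are $\lesssim q^{nr}$ matrices of rank $r$ in $X^{m\times n}$.
\item[(ii)] If $m<n$, then $\lesssim q^{nr}H^{-2}$ of them are not row-split. If
$m=n$, the same bound holds for those which are not row-split and whose column
space is not connected.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is trivial for $r=0$, and otherwise follows from
Proposition~\ref{prop:mat} since $k\ll q^r$.

For (ii), suppose first that $m<n$, $r\ge2$ and $V$ is connected. As in Step~3
above, some $\xi_h$ involves at least two elements of a basis
$(\xi_j)_{j\in I}$. So Lemma~\ref{lem:linear}(i) gives $k(V)\lesssim q^r/H$, and
the bound of Proposition~\ref{prop:mat} is
\[
\lesssim q^{(n-1)r}\max(1,k/H)\lesssim q^{nr}H^{-2}.
\]
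In general, divide the rows into blocks whose ranks add up to $r$ and whose
column spaces are connected. Under either hypothesis each block has fewer than
$n$ rows. Since the matrix is not row-split, some block has rank at least $2$. We
apply the bound just proved to that block, and (i) to the others.
\end{proof}

\section{Proof of Theorems~\ref{thm:rankQ} and~\ref{thm:rankE}}

Throughout this section, $\gamma(u)$, $Z_{j,n}$ and $c_{m,n,r}$ are the quantities
attached to the set $X$ under consideration.

\subsection{The case $m<n$}

\begin{lemma}\label{lem:lines}
For $1\le j<n$ the series $Z_{j,n}$ converges, and the number of matrices of rank
one in $X^{j\times n}$ without zero rows is $Z_{j,n}q^n+O(q^nH^{-1+o(1)})$.
\end{lemma}

\begin{proof}
For $u\in\cU_j$ put $k_u=k(\Q u)$. The number in question is
$\sum_u\bigl(k_u^n+O(k_u^{n-1})\bigr)$, and $k_u=0$ unless $|u|\le H^j$. We claim
that $\gamma(u)\ll|u|^{-1/(2j)}$ and that, for $|u|\le H^{O(1)}$,
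\begin{equation}\label{eq:ku}
k_u=\gamma(u)q+O(qH^{-1+o(1)}).
\end{equation}
For $X=\cE(H)$, the vector $w=(L/u_i)_i$ is primitive. We have
$k_u=2\lfloor H/|w|\rfloor$, $\gamma(u)=2/|w|$ and $|u|\le|w|^j$, which gives
both claims.

For $X=\cF(H)$, write a nonzero point of the line as $(a/b)u$, with $a/b$ a
reduced fraction and $b\ge1$. Put $d=\gcd(b,L)$ and $b=db'$. For each $d\mid L$
we must count the pairs $(a,b')$ with
\begin{gather*}
1\le|a|\le H/\alpha_d,\qquad 1\le b'\le H/\beta_d,\\
\gcd(a,d)=\gcd(b',L/d)=\gcd(a,b')=1.
\end{gather*}
Under the first two coprimality conditions, every common divisor $e$ of $a$ and
$b'$ is coprime to $L$. By M\"obius inversion the count is
\[
\sum_{\substack{e\le H\\ \gcd(e,L)=1}}\mu(e)
\Bigl(\frac{2H\varphi(d)}{e\alpha_dd}+O(\tau(L))\Bigr)
\Bigl(\frac{Hd\,\varphi(L/d)}{e\beta_dL}+O(\tau(L))\Bigr),
\]
and summing over $d$ gives~\eqref{eq:ku}. The coordinates of $u/d$ have
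numerators at most $\alpha_d$ and denominators at most $\beta_d$. Hence
$|u|\le(\alpha_d\beta_d)^j$ and $\gamma(u)\le2\tau(L)|u|^{-1/j}$, which completes
the proof of the claims.

Proposition~\ref{prop:rich} gives $\#\{u:k_u\ge k\}\lesssim(q/k)^j$. As
$j\le n-1$, we deduce that
\begin{equation}\label{eq:moment}
\sum_uk_u^{n-1}\lesssim q^{n-1}.
\end{equation}
Applying the same bound and~\eqref{eq:ku} with $H=T^2$ shows that at most
$T^{j+o(1)}$ vectors $u$ have $\gamma(u)\ge1/T$, as $T\to\infty$. So $Z_{j,n}$
converges, and its terms with $\gamma(u)<1/T$ sum to at most $T^{-1+o(1)}$.

Now take $T=H^{1-\varepsilon}$ with a small fixed $\varepsilon>0$. If
$\gamma(u)<1/T$, then $k_u\ll q/T$, and by~\eqref{eq:moment} these $u$ contribute
$\lesssim q^n/T$. If $\gamma(u)\ge1/T$, then $k_u\asymp\gamma(u)q$, and so
$k_u^n=\gamma(u)^nq^n+O(k_u^{n-1}qH^{-1+o(1)})$. We sum this
using~\eqref{eq:moment}. As $\varepsilon$ is arbitrary, the lemma follows.
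\end{proof}

Let $m\le n$ and $(m,r)\ne(n,1)$. Choose $\{J_1,\ldots,J_r\}$ as in the definition
of $c_{m,n,r}$; each $J_i$ has fewer than $n$ elements. Fill the rows in each
$J_i$ with a matrix from Lemma~\ref{lem:lines}, and any other rows with zeros. By
Corollary~\ref{cor:upper}(i), only $\lesssim q^{n(r-1)}$ of the resulting matrices
have rank below $r$. The others are exactly the row-split matrices of rank $r$,
each obtained once. Their number is therefore
\begin{equation}\label{eq:split}
\omega^{-1}c_{m,n,r}\,q^{nr}+O(q^{nr}H^{-1+o(1)}).
\end{equation}
Together with Corollary~\ref{cor:upper}(ii), this proves both theorems for $m<n$.

\subsection{Reductions for $m=n$ and $r\ge2$}
By symmetry, \eqref{eq:split} also counts the column-split matrices. We check that
$\lesssim q^{nr-1}$ matrices are split in both ways.

We may assume that the upper left $r\times r$ block $B$ of such a matrix is
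nonsingular. Each later row is a multiple of one of the first $r$ rows, and
likewise for columns. Fix which ones. The matrix is determined by $B$ and
$2(n-r)$ multipliers, each having $O(q)$ possible values once $B$ is known. This
gives $O(q^{r^2+2(n-r)})$ matrices, and $r^2+2(n-r)\le nr$. We save a factor $q$
if a multiplier or an entry of $B$ vanishes. Otherwise, let row $n$ be a multiple
of row $i\le r$, and column $n$ a multiple of column $j\le r$. The submatrix on
rows $i,n$ and columns $j,n$ has rank one, so it has $\lesssim q^2$ possible
values. It determines an entry of $B$ and two multipliers, so again we save a
factor $q$.

It remains to bound the number of matrices that are split in neither way. We call
such a matrix \emph{exceptional} if its column space and its row space are both
connected, and each has at most $H$ nonzero points in $X^n$. By
Corollary~\ref{cor:upper}(ii), Proposition~\ref{prop:mat} and transposition, the
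others number $\lesssim q^{nr}/H$.

\subsection{The case $m=n$ and $2\le r\le n-2$}
Choose $r$ independent columns of an exceptional matrix. As it is not
column-split, some other column is not a multiple of any of them. Since
$n\ge r+2$, we can delete a column different from these $r+1$. What remains has
rank $r$ and is not column-split. Corollary~\ref{cor:upper}(ii), applied to its
transpose, leaves $\lesssim q^{nr}H^{-2}$ possibilities for it. The deleted column
has $O(H)$ possible values. So there are $\lesssim q^{nr}/H$ exceptional matrices,
as required.

\subsection{The case $m=n\ge3$ and $r=n-1$}
Let $A$ be exceptional, with columns $x_1,\ldots,x_n$. Let $u,v$ be primitive
integer vectors with $u^TA=0$ and $Av=0$. By connectedness they have no zero
coordinates. So any $n-1$ columns span $u^\perp$, and any $n-1$ rows span
$v^\perp$.

The cofactor matrix of $A$ is $\kappa uv^T$ for some rational $\kappa\ne0$. It
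becomes integral on multiplication by $\prod_jL(x_j)$, and the entries of $uv^T$
are jointly coprime. Hence $|\kappa|\prod_jL(x_j)\ge1$. Estimating the cofactors
trivially, we obtain
\begin{equation}\label{eq:uv}
|u||v|\ll\max_j\Bigl(L(x_j)\prod_{l\ne j}L(x_l)|x_l|\Bigr).
\end{equation}
The same bound holds with the rows in place of the columns.

\subsubsection*{Farey fractions, $n\ge4$}
Both $L(x)$ and $L(x)|x|$ are at most $H^n/D(x)$. So~\eqref{eq:uv} gives
\begin{equation}\label{eq:uvF}
|u||v|\ll H^{n^2}/\bigl(D(x_1)\cdots D(x_n)\bigr).
\end{equation}
After transposing if necessary, $|u|\ll H^{n^2/2}\le H^{n(n-1)-2}$. By
Corollary~\ref{cor:normal}(i), the first $n-1$ columns can be chosen in
$\lesssim q^{n(n-1)}H^{-2}$ ways. The last column has $O(H)$ possible values, and
we obtain the required bound $q^{n(n-1)}/H$.

\subsubsection*{Farey fractions, $n=3$}
We must show that there are $\lesssim H^{11}$ exceptional matrices. By
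Corollary~\ref{cor:normal}(i),
\begin{equation}\label{eq:pairs}
\#\{(x_1,x_2):\ |u|\le Y\}\lesssim H^6Y+H^{10}.
\end{equation}
Two columns leave $O(H)$ choices for the third, and the same holds for rows. So
we may assume that $|u|,|v|>H^4$. Any two points $a/b$, $a'/b$ of
$u^\perp\cap X^3$ with the same denominator are then proportional. Indeed,
otherwise the vector with coordinates $b_i(a\times a')_i$ would be a nonzero
multiple of $u$ of norm at most $2H^3$. The same applies to $v^\perp$.

Call a nonzero point $a/b\in X^3$ \emph{thin} if $\hgt(a)\le H^{1/2}$. The number
of possible numerators of thin points is
\[
\ll\sum_{y\in\Z^3,\ 0<|y|\le H^{1/2}}H/|y|\ll H^2,
\]
so there are $O(H^5)$ thin points. Exceptional matrices with two thin columns or
two thin rows therefore number $O(H^{11})$, and we discard them.

Let $D$ be the least value of $D(x)$ over the columns that are not thin, and
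define $D'$ in the same way for rows. The bound~\eqref{eq:uvF} also holds for
$n=3$. With its analogue for rows, it gives
\[
|u||v|\ll H^9/\max(D,D')^2\le H^9/(DD').
\]
After transposing and permuting, we may assume that $|u|\ll H^{9/2}/D$, that
$x_3$ is not thin, and that $D(x_3)=D\sim D_0$. In particular $D_0\ll H^{1/2}$.
By~\eqref{eq:pairs} there are $\lesssim H^{21/2}/D_0$ choices for $(x_1,x_2)$. By
Lemma~\ref{lem:linear}(ii) there are then $\lesssim D_0$ choices for the
denominator of $x_3$. For each of them, the admissible numerators are multiples
of a single primitive vector of norm greater than $H^{1/2}$, so there are
$O(H^{1/2})$ of them. The total is $\lesssim H^{11}$.

\subsubsection*{Egyptian fractions}
Here $L(x)|x|=\hgt(x)$ and $L(x)\le H\hgt(x)$. Put $\Theta(x)=H^{n-1}/\hgt(x)$.
Then
\[
1\le D(x)\le\Theta(x)\le H^n/L(x),
\]
and~\eqref{eq:uv} gives $|u||v|\ll H^{n^2-n+1}/\prod_j\Theta(x_j)$. Let $\theta$
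and $\theta'$ be the second largest values of $\Theta$, counted with multiplicity,
on the columns and on the rows. As above,
$|u||v|\ll H^{n^2-n+1}/(\theta\theta')$. After transposing and permuting, we may
assume that $\Theta(x_n)\le\Theta(x_1)=\theta$ and
\[
|u|\ll\frac{H^{(n^2-n+1)/2}}{\Theta(x_1)}=\frac{\hgt(x_1)H^{(n-1)(n-2)}}{T},
\qquad T=H^{(n^2-3n+1)/2}.
\]
Given $x_1$, Corollary~\ref{cor:normal}(ii) leaves
$\lesssim H^{n(n-2)}/\min(H,T)$ choices for $x_2,\ldots,x_{n-1}$.
Lemma~\ref{lem:linear}(ii) then leaves $\lesssim\Theta(x_1)$ choices for $x_n$.
By~\eqref{eq:lcm} we have $\sum_{x_1}\Theta(x_1)\lesssim H^n$. So there are
$\lesssim H^{n(n-1)}/\min(H,T)$ exceptional matrices. This is the required bound,
since $T\ge H$ for $n\ge4$ and $T=H^{1/2}$ for $n=3$.

\subsection{The case $m=n$ and $r=1$}
For Egyptian fractions the count equals
$\sum_{w\in\cU_n}(2\lfloor H/|w|\rfloor)^n$, as in the proof of
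Lemma~\ref{lem:lines}. The number of $w\in\cU_n$ with $|w|\le T$ is
$2^{n-1}T^n/\zeta(n)+O(T^{n-1}\log2T)$, and partial summation gives the result.

Now let $X=\cF(H)$. A matrix of rank one with a zero entry has a zero row or a
zero column, and $\lesssim H^{2n-2}$ such matrices have both. By
Lemma~\ref{lem:lines}, the matrices with a zero entry therefore number
$CH^{2n}+O(H^{2n-1+o(1)})$ for a constant $C$. The others number $2^{2n-1}M(H)$,
where $M(H)$ counts those with positive entries.

A positive rational matrix has rank one if and only if, for every $p$, the matrix
of its $p$-adic valuations lies in
\[
\Lambda=\{(y_i-z_j)_{i,j}:\ y,z\in\Z^n\}.
\]
Attach variables $s_{ij}$ to the numerators and $s'_{ij}$ to the denominators of
the entries. The Dirichlet series corresponding to $M(H)$ is then
\[
\prod_p\sum_{\lambda\in\Lambda}p^{-\ell_\lambda},\qquad
\ell_\lambda=\sum_{i,j}\bigl(\max(\lambda_{ij},0)s_{ij}
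+\max(-\lambda_{ij},0)s'_{ij}\bigr).
\]
The coefficients of $\ell_\lambda$ add up to
\[
\sum_{i,j}|y_i-z_j|=\sum_{t\in\Z}\bigl(g_t(n-h_t)+h_t(n-g_t)\bigr),
\]
where $g_t=\#\{i:y_i>t\}$ and $h_t=\#\{j:z_j>t\}$. Each nonzero term on the right
is at least $n$. It equals $n$ exactly when $g_t+h_t\in\{1,2n-1\}$, or when $n=2$
and $g_t=h_t=1$.

So the least positive value of the sum is $n$. The set $\cR$ of matrices
$\lambda$ attaining it consists of the indicator matrices of single rows and
columns and their negatives, together with four more matrices if $n=2$. For
$n\ge3$ the $4n$ forms $\ell_\lambda$, $\lambda\in\cR$, have rank $2(2n-1)$. For
$n=2$ the twelve forms are sums of two variables, joined along the edges of a
cube, and have rank $7$. The space of linear relations between these forms thus
has dimension $\rho=2$ for $n\ge3$, and $\rho=5$ for $n=2$.

Fix $\alpha'$ with $1/(n+1)<\alpha'<1/n$. If all variables have real part above
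$\alpha'$, then each Euler factor, multiplied by
$\prod_{\lambda\in\cR}(1-p^{-\ell_\lambda})$, is $1+O(p^{-(n+1)\alpha'})$. So
Lemma~\ref{lem:taub} applies with $\alpha=1/n$ and gives
\[
M(H)=H^{2n}P(\log H)+O(H^{2n-\vartheta}),\qquad \deg P\le\rho.
\]

It remains to show that $M(H)\gg H^{2n}(\log H)^\rho$. Distinct tuples
$(w_\lambda)_{\lambda\in\cR}$ of pairwise coprime positive integers give distinct
matrices $\bigl(\prod_\lambda w_\lambda^{\lambda_{ij}}\bigr)_{i,j}$ of rank one.
Each variable occurs in exactly $\nu=\#\cR/(2n)$ of the forms. For a small
constant $c>0$, take an integer relation $\sum_\lambda t_\lambda\ell_\lambda=0$
with all $|t_\lambda|\le c\log H$, and consider the box
\[
2^{t_\lambda-1}H^{1/\nu}<w_\lambda\le2^{t_\lambda}H^{1/\nu}\qquad(\lambda\in\cR).
\]
In this box all numerators and denominators of the matrix are at most $H$. Since
$\sum_\lambda t_\lambda=0$, the box contains $\gg H^{2n}$ tuples. A positive
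proportion of them are pairwise coprime, as all sides tend to infinity with $H$.
There are $\gg(\log H)^\rho$ such boxes and they are disjoint. This completes the
proof of both theorems. \qed

\section{Proof of Theorems~\ref{thm:detQ} and~\ref{thm:detE}}

We have to show that $\lesssim q^{n(n-1)}$ matrices in $X^{n\times n}$ have
determinant $\delta$. For $\delta=0$ this is Corollary~\ref{cor:upper}(i). So let
$\delta\ne0$. We may assume that its numerator and denominator are of size
$H^{O(1)}$, since otherwise there are no such matrices.

\subsection{The case of a vanishing cofactor}
Suppose that the cofactor of the entry $(i,j)$ vanishes. By
Corollary~\ref{cor:upper}(i), the corresponding submatrix has
$\lesssim q^{(n-1)(n-2)}$ possible values. The entries of column $j$ outside row
$i$ have $O(q^{n-1})$ values. Row $i$ then satisfies a nontrivial linear
equation, so it has $O(q^{n-1})$ values. The product is $q^{n(n-1)}$.

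\subsection{The case of nonzero cofactors}
Permuting the columns, which at most changes the sign of $\delta$, we may assume
that $D(x_n)\sim D$ and $D(x_j)\ge D$ for all $j$. Let $V$ be the span of
$x_1,\ldots,x_{n-1}$, with $k(V)\sim k$. These columns confine $x_n$ to an affine
hyperplane $\Pi$ parallel to $V$, whose equation involves every coordinate. By
Lemma~\ref{lem:linear}, we have $k\lesssim H^n$, and they leave $\lesssim D$
choices for the denominator $b$ of $x_n$.

Let $K$ be the dyadic size of the number of points of $\Pi\cap X^n$ with
denominator $b$. Write $\mathfrak N$ for the number of matrices with given $D$,
$k$ and $K$. If $K=1$, then~\eqref{eq:largeD} gives
\[
\mathfrak N\lesssim(q^n/D)^{n-1}D\le q^{n(n-1)}.
\]

For $K\ge2$ we count in two ways. Applying Proposition~\ref{prop:mat} to the
first $n-1$ columns gives
\begin{equation}\label{eq:det1}
\mathfrak N\lesssim q^{n(n-1)}\frac{DK}{k}.
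\end{equation}
For the second count, take the numerators of the points of $\Pi\cap X^n$ with
denominator $b$, and subtract one of them from all. The differences span a space
of some dimension $s$ with $1\le s\le n-1$. Lemma~\ref{lem:short} gives a basis
$a^{(1)},\ldots,a^{(s)}$ of this space, and the vectors $a^{(l)}/b$ lie in $V$.

We choose $b$ in $\lesssim H^n/D$ ways and the $a^{(l)}$ in $\lesssim(N^s/K)^n$
ways. Next we choose $n-1-s$ of the first $n-1$ columns which complete the
$a^{(l)}/b$ to a basis of $V$. The other $s$ of these columns have
$O(k^s)\lesssim kH^{n(s-1)}$ possible values. Now $\Pi$ and $b$ are known, so
$x_n$ has $O(K)$ values. Altogether,
\begin{equation}\label{eq:det2}
\mathfrak N\lesssim\frac{H^n}{D}\Bigl(\frac{N^s}{K}\Bigr)^nq^{n(n-1-s)}
kH^{n(s-1)}K\le q^{n(n-1)}\frac{k}{DK}.
\end{equation}
The smaller of the bounds~\eqref{eq:det1} and~\eqref{eq:det2} is at most
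$q^{n(n-1)}$, which proves both theorems. \qed

\section{Comments}

We have not reached the error term $H^{5+o(1)}$ for $3\times3$ matrices of rank
$2$ with Egyptian entries, although we expect it to hold. We have also made no
attempt to optimise the error terms for square matrices of rank one.

Theorems~\ref{thm:detQ} and~\ref{thm:detE} are sharp as uniform bounds, but
probably not for $\delta\ne0$. The estimate
$\#\cD_n(\Q;H,\delta)\le H^{n^2+o(1)}$, proposed for that case
in~\cite[Section~2.3]{AKOS}, remains open for $n\ge3$. Our arguments do not
improve the bounds of~\cite{AKOS} for characteristic polynomials.

\end{document}
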